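# Optimal ground-state design of $k$-local Hopfield networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many random bit strings can be stored as the ground states of a $k$-local Ising Hamiltonian on $N$ spins. For every $k\ge3$, a polynomial-time protocol stores a number of strings proportional to $N^{k-1}$, the optimal order. The strings are exactly degenerate, they are the only ground states, and the gap above them has optimal order in $N$. As $k$ grows, the capacity of the protocol converges exponentially fast to $1/(2\ln2)$ bits per coupling. We also prove that no choice of couplings improves this limit, even if degeneracy is not required.

## I. Introduction

Many quantum algorithms expect their input as a superposition of classical data. Sieberer and Lechner [1] proposed to prepare such states by sweeping a transverse field into the degenerate ground space of an Ising Hamiltonian. Their scheme leads to a classical design problem: given $M$ strings of $N$ bits, find a Hamiltonian with few-body interactions whose ground states are those strings.

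Dlaska, Sieberer and Lechner [2] approached this problem by Hebbian relearning and unlearning in a $k$-local Hopfield network. Their method is heuristic and gives approximate degeneracy. From simulations with $k=2,3$ they inferred a capacity of order $N^{k-1}$.

Here we prove this scaling with exact degeneracy, and we find the optimal prefactor for large $k$. Our protocol has two steps.

*a. Hebbian initialization.* The patterns are stored by the Hebb rule on almost all spins. This leaves a small fraction of the bits of each pattern unstable.

*b. Repair with reserved spins.* The remaining spins are attached in blocks of decreasing size. The couplings to each new block correct the errors of the preceding round. The data bits in that block have not yet been used, so their randomness prevents the corrections from creating spurious minima. No ancilla spins are added.

Section II reviews known bounds, describes the protocol and states our two theorems. Section III applies them to state preparation, and Sec. IV discusses what remains open. The proofs are in Appendices A and B.

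## II. Ground-state design

### A. Storage in $k$-local Hopfield networks

For $x\in\{\pm1\}^N$ write $x_S=\prod_{i\in S}x_i$. A $k$-local Hamiltonian is a function $H(x)=\sum_{|S|\le k}J_Sx_S$. The patterns $\xi^1,\dots,\xi^M$ are independent and uniform. We fix $k$ and let $N\to\infty$ with
$$
MN/D\to\alpha>0,\qquad D=\binom Nk .
$$
The load $\alpha$ is the number of stored bits per coupling. "With high probability" means with probability tending to one.

As in Ref. [2], $\Delta_p$ is the spread of the pattern energies. The gap $\Delta_b$ is the lowest energy of a non-pattern minus the highest energy of a pattern. Storage requires at least $\Delta_b>0$.

Some assumption on the patterns is unavoidable. The $2^k$ even-parity strings on $k+1$ spins, with all other spins fixed, have the same mean energy as the odd-parity strings under every $k$-local $H$. Kahle [3] treats this worst-case problem.

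For $k=2$, the projection rule [4] already makes linearly many patterns exact ground states, so we take $k\ge3$. The Hebb rule then gives exact local minima for order $N^{k-1}/\ln N$ patterns [5]. At order $N^{k-1}$, Newman [6] proved that it gives local minima *near* the patterns. Threshold-function counting [7,8] bounds the load of any rule by $2k$. In the related problem of tensor nuclear norms, Kivva and Potechin [9] constructed cubic certificates for $N^{3/2}/\mathrm{polylog}\,N$ random components.

The constant $1/(2\ln2)$ has two precedents. It is the load at which Hebbian patterns meet the ground-state energy of the random energy model; see Gardner [10] and Bovier and Niederhauser [11]. It is also the value suggested by the Donoho–Tanner asymptotics [12] for faces of a Gaussian polytope with $2^N$ vertices in dimension $D$. Those works neither construct exact Ising ground states nor bound all Ising couplings.

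### B. Design protocol

We construct a homogeneous multilinear polynomial $F$ of degree $k$ that is maximal at the patterns, and take $H$ proportional to $-F$. Define the local fields
$$
g[F](x)=\frac Nk\nabla F(x).
$$
Flipping spin $j$ lowers $F$ by $(2k/N)x_jg_j$.

Put $\omega=\exp(-10^{-6}k/\alpha)$. The protocol applies when
$$
\omega\le k^{-C_0},\qquad \sqrt{2\alpha\ln2}\le1-\omega^{1/8}, \tag{1}
$$
where $C_0$ is a large absolute constant. Set
$$
\Lambda=2k/\omega,\qquad p_r=\omega^216^{-r},\qquad \theta_r=2^{-r}/32,\qquad R=\lceil\ln\ln N\rceil .
$$
Split the spins into blocks $A,U_0,U_1,\dots,U_R$, with $|A|=\lceil\Lambda^{-1/(k-2)}N\rceil$ and $|U_r|=\lceil p_rN\rceil$ for $r\ge1$. We call $A\cup U_0$ the core. Fewer than $\omega^2N$ spins lie outside it, and $U_0$ contains a positive fraction of all spins.

#### 1. Hebbian initialization

Let $\mathcal E$ consist of the $k$-subsets of the core with at least two elements in $U_0$. Put $\phi(x)=|\mathcal E|^{-1/2}(x_S)_{S\in\mathcal E}$ and
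$$
F_0=\sum_\mu B_{0,\mu},\qquad B_{0,\mu}(x)=\phi(x)\cdot\phi(\xi^\mu).
$$

We also need the projection rule in degree $k-1$. Let $\phi'(x)=D'^{-1/2}(x_S)$, where $S$ runs over the $D'$ subsets of the core of size $k-1$. Let $\Phi$ have rows $\phi'(\xi^\mu)$, and put
$$
K=\Phi\Phi^T,\qquad L_\mu(x)=\big(K^{-1}\Phi\,\phi'(x)\big)_\mu .
$$
Then $L_\mu(\xi^\nu)=\delta_{\mu\nu}$.

#### 2. Repair with reserved spins

Round $r$ produces $F_r=F_{r-1}+\sum_\mu B_{r,\mu}$. The use of shrinking blocks follows an idea of Kim and Roche for the binary perceptron [13].

After each round, including round $0$, split its crosstalk at pattern $\nu$ into
$$
g^<_{r,\nu}=g\Big[\sum_{\mu<\nu}B_{r,\mu}\Big](\xi^\nu),\qquad
g^>_{r,\nu}=g\Big[\sum_{\mu>\nu}B_{r,\mu}\Big](\xi^\nu).
$$
Let $f_r(t)=\operatorname{sgn}(t)(|t|-\theta_r)_+$ act on each coordinate. Let $\mathbb E_\nu$ average over the bits of $\xi^\nu$ in $U_r$ only. The field to be cancelled is
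$$
w_{r,\nu}=w^<_{r,\nu}+w^>_{r,\nu},\qquad
w^{\lessgtr}_{r,\nu}=f_r(g^{\lessgtr}_{r,\nu})-\mathbb E_\nu f_r(g^{\lessgtr}_{r,\nu}). \tag{2}
$$

For $r\ge1$ we take $B_{r,\mu}=P_{r,\mu}+G_{r,\mu}$. The first term attaches the new block:
$$
P_{r,\mu}(x)=\frac kN(1+b_{r,\mu})\,L_\mu(x)\sum_{i\in U_r}\xi_i^\mu x_i .
$$
Its weights equalize the pattern energies:
$$
b_{r,\mu}=\frac{N}{k|U_r|}\big(Y_{r-1}-F_{r-1}(\xi^\mu)\big),\qquad
Y_r=1+\frac kN\sum_{s=1}^r|U_s| .
$$
The second term, $G_{r,\mu}=-k\,Q_{r,\mu}\,\chi_{r,\mu}$, cancels the large crosstalk of the preceding round:
$$
Q_{r,\mu}(x)=\frac1{ND_A}\sum_j(w_{r-1,\mu})_j\,x_j\sum_{\substack{S\subset A\setminus\{j\}\\|S|=k-3}}\xi_S^\mu x_S,\qquad D_A=\binom{|A|}{k-3},
$$
$$
\chi_{r,\mu}(x)=\binom{|U_r|}{2}^{-1}\sum_{S\subset U_r,\ |S|=2}\xi_S^\mu x_S .
$$
In the last round we set $G_{R,\mu}=0$. The output is $F=F_R$. By construction,
$$
F_r(\xi^\nu)=Y_r+\sum_\mu G_{r,\mu}(\xi^\nu)\qquad(r\ge1), \tag{3}
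$$
so $F(\xi^\nu)=Y_R$ for every $\nu$.

For even $k$, $F$ is invariant under a global flip. To remove this symmetry, append the bit $+1$ to each pattern and multiply each extended pattern by an independent random sign. Run the protocol on these uniform strings of length $N+1$, and then substitute $+1$ for the extra variable.

### C. Capacity

Let $\alpha_k^-$ be the supremum of the loads satisfying Eq. (1). Both conditions persist when $\alpha$ decreases, and $\alpha_k^->0$ for every $k\ge3$.

**Theorem 1.** *Let $k\ge3$ and $\alpha<\alpha_k^-$. A randomized algorithm using polynomially many arithmetic operations finds, with high probability, a $k$-local Hamiltonian with*
$$
\max_x|H(x)|\le N,\qquad \Delta_p=0,\qquad \Delta_b\ge k/20 .
$$

The gap cannot grow with $N$. Markov's polynomial inequality, applied to $t\mapsto H(tx)$, shows that the mean cost of one spin flip is at most $2k^2$ in this normalization.

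For the converse, let $h$ be the binary entropy in nats, and define
$$
I(m)=\ln2-h\Big(\frac{1-m}2\Big),\qquad
\frac1{\alpha_k^+}=\inf_{0<m\le1}(1+m^{-k})I(m).
$$

**Theorem 2.** *Let $k\ge5$ and $\alpha>\alpha_k^+$. With high probability, every nonconstant $k$-local Hamiltonian has a non-pattern configuration whose energy is below the mean pattern energy. In particular, $\Delta_b>0$ is impossible, whatever the value of $\Delta_p$.*

**Corollary.** *There are absolute constants $c,C>0$ such that, for $k\ge5$,*
$$
\frac1{2\ln2}-Ce^{-ck}\le\alpha_k^-\le\alpha_k^+\le\frac1{2\ln2}+Ce^{-ck}.
$$

*Proof.* The first inequality follows from Eq. (1), since $\omega\le e^{-10^{-6}k}$ for $\alpha\le1$. The second holds because $\alpha_k^-\le1/(2\ln2)\le\alpha_k^+$.

For the last, $I(m)\ge m^2/2$ gives $(1+m^{-k})I(m)\ge3/2>2\ln2$ when $m^{k-2}\le1/3$. Otherwise $m=1-2\delta$ with $k\delta\le1$, and
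$$
(1+m^{-k})I(m)\ge(2+2k\delta)(\ln2-h(\delta))\ge2\ln2+\delta\Big(2k\ln2-4\ln\frac e\delta\Big).
$$
The right side is at least $2\ln2-4\cdot2^{-k/2}$. ∎

For $k=3,4$, the order $N^{k-1}$ is optimal by the classical counting argument. With high probability no two patterns are neighbors, so storage forces $\xi_1^\mu=-\operatorname{sgn}\partial_1H(\xi^\mu)$. This is a threshold function of $(k+o(1))D/N$ monomials in the other bits, and Cover's theorem [7] gives $\alpha\le2k$.

## III. Application to programmable superpositions

The preparation scheme of Ref. [1] assumes that the data span an exactly degenerate ground space. Theorem 1 supplies such a space for random data, so the condition $\Delta_p/\Delta_b\ll1$ of Ref. [2] holds with ratio zero. For $k=3$ the Hamiltonian is purely three-body and stores order $N^2$ strings.

The parity architecture [14] uses one physical qubit per coupling. A fully connected $k$-local model therefore needs $1/\alpha+o(1)$ physical qubits per data bit. By the corollary, the least possible overhead for such a model tends to $2\ln2\approx1.39$ as $k$ grows. These statements concern the final Hamiltonian, and they do not bound the duration of the sweep.

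## IV. Discussion

The ground-state capacity is $\Theta(N^{k-1})$ for every fixed $k\ge3$. Up to a relative error exponentially small in $k$, it equals
$$
M=\frac1{2N\ln2}\binom Nk .
$$
To this accuracy, exact degeneracy, a constant gap and efficient construction cost no capacity.

We have not determined the threshold at a fixed $k$. Our constants are not optimized, and $\alpha_3^-$ is very small, so the results do not predict performance at the sizes simulated in Ref. [2]. The exact threshold for $k=3$ is a natural next problem.

## Appendix A: Analysis of the protocol

The letters $c,C$ denote positive absolute constants. Asymptotic notation refers to $N\to\infty$ at fixed $k,\alpha$. Put
$$
\delta_0=k^{-C_1},\qquad \sigma_r=p_{r+1}^{10}.
$$
We choose $C_1$ large, and then $C_0$ large enough that each expression $k^C\omega^c$ below is small. Equation (1) also gives $\alpha<1$ and $k/\alpha\ge10^6C_0\ln k$.

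Apart from the cited spectral theorem in Lemma 2, the estimates in Secs. A.2–A.7 fail with probability smaller than every power of $N$. We take union bounds over polynomially many events without further comment.

### 1. Standard tools

Besides the inequalities of Azuma–Hoeffding, Bernstein and McDiarmid [15], we use four facts.

**(T1) Hypercontractivity** [16]. A polynomial $X$ of degree at most $k$ in uniform signs satisfies $\|X\|_p\le(p-1)^{k/2}\|X\|_2$ for $p\ge2$, and
$$
\mathbb P(|X|>t\|X\|_2)\le\exp\big(k-kt^{2/k}/(2e)\big).
$$

**(T2) Concentration on the cube** [15]. Let $y^{(i)}$ be $y$ with bit $i$ flipped, and put $\Gamma\psi(y)=\sum_i(\psi(y)-\psi(y^{(i)}))_+^2$. Then $\operatorname{Var}\psi\le\frac12\mathbb E\Gamma\psi$. If $\Gamma\psi\le v$ everywhere, then $\mathbb P(\psi>\mathbb E\psi+t)\le e^{-ct^2/v}$.

**(T3) Matrix concentration**, a consequence of Freedman's inequality [17]. Let $X_\nu$ be adapted positive semidefinite $d\times d$ matrices of norm at most $a$. The probability that both $\|\sum X_\nu\|>2t$ and $\|\sum\mathbb E(X_\nu\mid\text{past})\|\le t$ is at most $de^{-ct/a}$.

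**(T4) Polynomial norms.** Let $\mathcal B=\{z\in\mathbb R^N:\|z\|^2\le N\}$. For a homogeneous polynomial $B$ of degree $k$, put $[B]=\max_{\mathcal B}|B|$. Banach's theorem [18] says that the associated symmetric multilinear form has the same norm. Consequently:

- The Jacobian of $g[B]$ has norm at most $k[B]$ on $\mathcal B$.
- Between cube points at Hamming distance $\delta N$, the first-order Taylor remainder of $B$ is at most $2k^2\delta[B]$.
- $[B]$ is at most twice the maximum of $|B|$ over a fixed net of at most $(5k)^N$ points of $\mathcal B$.

### 2. Hebbian sums

A set $S\ni j$, with $j$ in the core, can lie outside $\mathcal E$ only if $S\setminus\{j\}$ leaves the core or has at least $k-2$ elements in $A$. The fraction of such sets is at most $k\omega^2+k/\Lambda+o(1)\le\omega$. The same count applies to unrestricted $k$-sets. Hence
$$
|\mathcal E|\ge(1-\omega)D,\qquad d_j:=|\{S\in\mathcal E:j\in S\}|\ge(1-\omega)kD/N . \tag{4}
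$$
Put $\alpha'=(1+2\omega)\alpha$, so that $MN/|\mathcal E|\le\alpha'$ for large $N$.

**Lemma 1.** *Fix $\tau\in(0,1]$. For deterministic $J$ with $\|J\|\le1$, put $X_\mu=J\cdot\phi(\xi^\mu)$. Let $Z$ be the sum of $X_\mu\mathbf 1\{|X_\mu|\le\tau\}$ over any fixed set of indices. Uniformly in $J$ and $0\le s\le\tau^{-1/3}/6$,*
$$
\ln\mathbb Ee^{sNZ}\le(1+o(1))\,\alpha's^2\|J\|^2N/2+o(1). \tag{5}
$$
*Consequently, for $\eta>0$,*
$$
\mathbb P\big(Z>\|J\|\sqrt{2\alpha'\eta}+6\eta\tau^{1/3}\big)\le e^{-\eta N+o(N)}. \tag{6}
$$

Since $|X_\mu|\le1$, the choice $\tau=1$ means no truncation.

*Proof.* We have $\|X_\mu\|_2=\|J\|/\sqrt{|\mathcal E|}$ and $|\mathcal E|\ge(N/k)^k$. By (T1),
$$
\mathbb P(|X_\mu|>u)\le e^k\exp\big(-Nu^{2/k}/(2e)\big).
$$
For $u\le\tau$ we have $u^{2/k}\ge u\tau^{-1/3}$. Thus $z=sNX_\mu\mathbf 1\{|X_\mu|\le\tau\}$ satisfies $\mathbb Ee^{1.05|z|}=O(1)$, because $1.05/6<1/(2e)$. Its mean is exponentially small.

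Now use $e^z\le1+z+z^2/2+|z|^3e^{|z|}$. By Hölder's inequality and (T1), the last term has expectation $O((sN\|J\|/\sqrt{|\mathcal E|})^3)$. Since $N/\sqrt{|\mathcal E|}\to0$, summing over $\mu$ gives Eq. (5). For Eq. (6), apply Markov's inequality with $s=\min\{\sqrt{2\eta/\alpha'}/\|J\|,\ \tau^{-1/3}/6\}$. ∎

### 3. The interpolating polynomials

**Lemma 2.** *With high probability $K$ is invertible, and for all $z\in\mathcal B$, $j$ and $\nu$,*
$$
\sum_\mu L_\mu(z)^2\le3,\qquad \sum_\mu\big(\partial_jL_\mu(\xi^\nu)\big)^2\le\frac{2k}N,\qquad|\partial_jL_\nu(\xi^\nu)|\le\frac{3k}N .
$$

*Proof.* We use Theorem 1.2 of Kogan, Nandy and Huang [19]. In our normalization, it states that if $M/D'\to y\in(0,1)$, then the extreme eigenvalues of $K$ converge almost surely to $(1\pm\sqrt y)^2$. Here $y\le2\alpha/k\le1/100$, so $K\succeq4/5$ with high probability.

It follows that $\|K^{-1}\Phi\|^2\le5/4$. Maclaurin's inequality gives $\|\phi'(z)\|^2\le2$, and counting gives $\|\partial_j\phi'(\xi^\nu)\|^2\le k/N$. This proves the first two bounds.

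For the third, let $V$ consist of the columns of $\Phi$ whose sets contain $j$, and call its rows $u_\mu$. Then
$$
\xi_j^\nu\partial_jL_\nu(\xi^\nu)=(K^{-1}VV^T)_{\nu\nu}.
$$
By (T3), $\|V\|^2\le2M/D'$, so $K_0=K-VV^T\succeq1/2$. Put $a=K_0^{-1}e_\nu$, which has norm at most $2$. The identity $K^{-1}V=K_0^{-1}V(1+V^TK_0^{-1}V)^{-1}$ gives
$$
|\partial_jL_\nu(\xi^\nu)|\le\|V^Ta\|\,\|u_\nu\| .
$$
The diagonal part of $\|V^Ta\|^2=\sum a_\mu a_{\mu'}\,u_\mu\cdot u_{\mu'}$ is at most $4k/N$.

Neither $K_0$ nor $|u_\mu\cdot u_{\mu'}|$ depends on the bits $(\xi_j^\mu)_\mu$. By (T1), $|u_\mu\cdot u_{\mu'}|\le N^{-4/3}$ for $\mu\ne\mu'$. Given all other bits, the off-diagonal part is therefore a quadratic form in $(\xi_j^\mu)_\mu$ with $L^2$ norm $O(N^{-4/3})$. By (T1) it is $o(1/N)$. Since $\|u_\nu\|^2\le k/N$, the claim follows. ∎

### 4. Control of the repair rounds

Let $\phi_A(x)=D_A^{-1/2}(x_S)_{S\subset A,\,|S|=k-3}$ and $v_{r,\nu}=N^{-1/2}w_{r,\nu}\otimes\phi_A(\xi^\nu)$.

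**Lemma 3.** *With high probability the following hold for all $0\le r\le R$, all $\nu,j$, all intervals $\mathcal I\subset\{1,\dots,M\}$, and both vectors $g=g^{\lessgtr}_{r,\nu}$.*

(a) *If $r\ge1$, then $|b_{r,\nu}|\le1/16$ and $[\sum_{\mu\in\mathcal I}G_{r,\mu}]\le p_r^2$.*

(b) $[\sum_{\mu\in\mathcal I}B_{r,\mu}]\le Ck^2$.

(c) $\mathbb E_\nu\big[(1+f_r(g_j)^2)\mathbf 1\{|g_j|>\theta_r\}\big]\le\sigma_r$.

(d) $\|w_{r,\nu}\|^2\le36\sigma_rN$ *and* $\|\sum_\mu v_{r,\mu}v_{r,\mu}^T\|\le k^C\sigma_rN/\omega$.

*Moreover, $|g_j|\le\theta_r$ for $r\ge R-1$.*

*Proof.* We use induction on $r$. Given all bits in the earlier blocks, $B_{r,\mu}$ depends only on the bits of $\xi^\mu$ in $U_r$. For $r=0$, the earlier block is $A$. We treat $g^<$; reversing the order of the patterns treats $g^>$.

*Step 1: (b) and (c) for $r=0$.* On $\mathcal B$ we have $\|\phi(z)\|^2\le2$. Equation (6), with $\tau=1$ and $\eta=2\ln(5k)$, gives (b) by the net in (T4).

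For (c), take $j$ in the core and put $t(y)=(N/k)\partial_j\phi(y)$. Then $\|t(y)\|^2\le N/(k(1-\omega))$ and $g_j=\sum_{\mu<\nu}t(\xi^\nu)\cdot\phi(\xi^\mu)$. Set
$$
\lambda=\frac{\theta_0k}{2\alpha}\ge1,\qquad Z_\pm=\mathbb E_\nu e^{\pm\lambda g_j},\qquad n=\lceil\ln^2N\rceil .
$$
Let $y^1,\dots,y^n$ be copies of $\xi^\nu$ resampled independently on $U_0$. With $J=\sum_lt(y^l)$,
$$
\mathbb EZ_\pm^n=\mathbb E\exp\Big(\pm\lambda\sum_{\mu<\nu}J\cdot\phi(\xi^\mu)\Big).
$$

Every $S\in\mathcal E$ meets $U_0\setminus\{j\}$. Hence, for $l\ne l'$, the normalized inner product of $t(y^l)$ and $t(y^{l'})$ has mean zero. One bit changes it by $O(1/N)$. By McDiarmid's inequality, all these inner products are at most $N^{-1/4}$, except with probability $e^{-\Omega(\sqrt N)}$.

Apply Eq. (5) given the copies. It bounds the expectation by $e^{n\lambda^2\alpha/k}$ on this event, and by $e^{n^2\lambda^2\alpha/k}$ always. Thus $\mathbb EZ_\pm^n\le2e^{n\lambda^2\alpha/k}$, and $Z_\pm\le e^{1+\lambda^2\alpha/k}$ except with probability $2e^{-n}$.

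Since $1+u^2\le e^{\lambda u}$ for $u\ge0$, the left side of (c) is at most
$$
e^{-\lambda\theta_0}(Z_++Z_-)\le2e\cdot e^{-k/(4096\alpha)}\le\sigma_0 .
$$

*Step 2: (b) and (c) imply (d).* Condition on the earlier blocks, and reveal the bits in $U_r$ one pattern at a time. Regard $g=g^<_{r,\nu}$ as a multilinear function of the new bits $y$ of $\xi^\nu$. The instances of (b) and (c) that concern this function are determined before $y$ is revealed. When they hold, its Jacobian has norm at most $\ell=Ck^3$.

Consider $\psi=\sum_ja_j(\pm g_j-\theta_r)_+$, with one common sign and $a_j\ge0$. Convexity and the identity $g(y)-g(y^{(i)})=2y_i\partial_ig(y)$ give
$$
\Gamma\psi\le4\ell^2\sum_ja_j^2\,\mathbf 1\{|g_j|>\theta_r\}.
$$
By (T2) and (c), $\operatorname{Var}\psi\le2\ell^2\sigma_r\|a\|^2$. Every linear functional of $f_r(g)$ is a signed sum of four such functions. Therefore
$$
\mathbb E_\nu\,w^<_{r,\nu}(w^<_{r,\nu})^T\preceq32\ell^2\sigma_r . \tag{7}
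$$

The function $\|f_r(g)\|$ is convex and 1-Lipschitz in $g$, so $\Gamma\|f_r(g)\|\le4\ell^2$. Its mean is at most $\sqrt{\sigma_rN}$. Since $1/\sigma_r$ is at most polylogarithmic in $N$, (T2) gives $\|w^<_{r,\nu}\|\le3\sqrt{\sigma_rN}$. This proves the first part of (d).

By (T3), $\sum_\nu\phi_A(\xi^\nu)\phi_A(\xi^\nu)^T\preceq2M/D_A\le2\Lambda N^2$. Let $v^<_\nu=N^{-1/2}w^<_{r,\nu}\otimes\phi_A(\xi^\nu)$, replaced by zero if one of the preceding bounds for $\nu$ fails. The matrices $v^<_\nu(v^<_\nu)^T$ are adapted and have norm at most $9\sigma_r$. By Eq. (7), their conditional means sum to at most $64\ell^2\sigma_r\Lambda N$. Applying (T3) and adding the two orderings completes (d).

*Step 3: (a) and (b) in round $r\ge1$.* Equation (6) gives $F_0(\xi^\nu)=1+o(1)$ uniformly in $\nu$, so $b_{1,\nu}=o(1)$. For $r\ge2$, Eq. (3) gives $|b_{r,\nu}|\le p_{r-1}^2/(kp_r)\le1/16$.

Fix $z\in\mathcal B$. We have $Q_{r,\mu}(z)=v_{r-1,\mu}\cdot\zeta$, where $\zeta_{j,S}=\mathbf 1\{j\notin S\}z_jz_S/\sqrt{ND_A}$. Maclaurin's inequality gives $\|\zeta\|^2\le(N/|A|)^{k-3}\le\Lambda$. By (d) in round $r-1$,
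$$
\max_\mu Q_{r,\mu}(z)^2\le36\Lambda\sigma_{r-1},\qquad\sum_\mu Q_{r,\mu}(z)^2\le k^C\sigma_{r-1}N/\omega^2 .
$$
Given the earlier blocks, the variables
$$
\chi_{r,\mu}(z)=\frac{(\sum_{i\in U_r}\xi_i^\mu z_i)^2-\sum_{i\in U_r}z_i^2}{|U_r|(|U_r|-1)}
$$
are independent and centered, with subexponential norm at most $C/(p_r^2N)$. Apply Bernstein's inequality with failure probability $(5k)^{-2N}$, and take a union bound over the net. This yields
$$
\Big[\sum_{\mu\in\mathcal I}G_{r,\mu}\Big]\le\frac{k^C\sqrt{\sigma_{r-1}}}{\omega p_r^2}=\frac{k^Cp_r^3}{\omega}\le p_r^2 .
$$

The sum $\sum_{\mu\in\mathcal I}P_{r,\mu}(z)$ is linear in the new bits. By Lemma 2, its squared coefficients sum to at most $12k^2/N$. Hoeffding's inequality and the net bound its norm by $Ck\sqrt{\ln k}$. This proves (b).

*Step 4: (c) in round $r\ge1$.* The contribution of the $G$ terms to $g_j$ is a homogeneous multilinear function of $y$ of degree one or two, so it has mean zero. By (a) and (T4), it and its negative satisfy $\Gamma\le4k^2p_r^4$.

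The $P$ terms contribute nothing for $j$ outside the core, because $L_\mu(\xi^\nu)=0$ for $\mu\ne\nu$. For $j$ in the core they contribute $\sum_{i\in U_r}a_iy_i$, where
$$
a_i=\sum_{\mu<\nu}(1+b_{r,\mu})\,\xi_i^\mu\,\partial_jL_\mu(\xi^\nu).
$$
Given the earlier blocks, the $a_i$ are independent and sub-Gaussian with variance proxy $8k/N$. Bernstein's inequality gives $\sum a_i^2\le Ckp_r$. Combining the two contributions,
$$
\mathbb P_\nu(|g_j|>t)\le4\exp\big(-ct^2/(kp_r)\big).
$$
Since $\theta_r^2/(kp_r)=4^r/(1024k\omega^2)$, the left side of (c) is at most $Ce^{-4^r/\omega}\le\sigma_r$. For $r\ge R-1$, the bound $Ce^{-4^r/\omega}$ is smaller than every power of $N$, which proves the final assertion. ∎

### 5. Local fields at the patterns

Consider first the terms with $\mu=\nu$ in $g[F](\xi^\nu)$.

By Eq. (4), $B_{0,\nu}$ contributes at least $1-\omega$ to $\xi_j^\nu g_j$ for $j$ in the core. The term $P_{r,\nu}$ contributes $1+b_{r,\nu}\ge15/16$ for $j\in U_r$. By Lemma 2, its contribution on the core has magnitude at most $4kp_r$.

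Differentiating $G_{r,\nu}$ for $r<R$ gives the field $-w_{r-1,\nu}$, with an error in each coordinate of at most
$$
\|w_{r-1,\nu}\|_1\Big(\frac{2k}{|A|}+\frac2{|U_r|}\Big)\le6p_r^5\Big(2k\Lambda+\frac2{p_r}\Big)\le p_r .
$$

By Eq. (2) and (c), $\|g^<_{r,\nu}+g^>_{r,\nu}-w_{r,\nu}\|_\infty\le2\theta_r+2\sigma_r$. In the last two rounds, the uncorrected crosstalk is at most $2\theta_r$. Since $\sum_r2\theta_r\le1/8$, we obtain
$$
\xi_j^\nu\,g_j[F](\xi^\nu)\ge1/2\qquad\text{for all }\nu,j. \tag{8}
$$

### 6. Configurations near a pattern

Let $x$ differ from $\xi^\nu$ on a set $T$ of size $\delta N\le\delta_0N$. By Eq. (8), the linear term in $F(x)-F(\xi^\nu)$ is at most $-k\delta$. We bound the Taylor remainder simultaneously for the at most $Me^{Nh(\delta_0)}$ choices of $(\nu,T)$.

*Hebbian terms.* Their remainder is $\sum_\mu J\cdot\phi(\xi^\mu)$, where
$$
J_S=\frac{\rho(|S\cap T|)\,\xi_S^\nu}{\sqrt{|\mathcal E|}},\qquad\rho(n)=(-1)^n-1+2n .
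$$
We have $0\le\rho(n)\le2n(n-1)$ and $\rho(n)^2\le8n(n-1)$. For $n=|S\cap T|$, the average of $n(n-1)$ over $\mathcal E$ is at most $2k^2\delta^2$. Hence the term $\mu=\nu$ is at most $4k^2\delta^2$, and $\|J\|\le4k\delta$.

Given $\xi^\nu$, apply Eq. (6) to $J/\|J\|$ with $\tau=1$ and $\eta=2h(\delta_0)$. The other terms sum to at most $Ck\delta\sqrt{h(\delta_0)}$.

*Attaching terms.* Let $\Psi_{\mu i}(z)=(k/N)z_iL_\mu(z)$ for $i$ outside the core. Lemma 2 gives $\|\Psi(z)\|^2\le3k^2/N$ on $\mathcal B$. By (T4), applied to each linear functional of $\Psi$, its Taylor remainder has norm at most $Ck^3\delta/\sqrt N$.

Condition on the core and on $\xi^\nu$, and reveal the remaining bits block by block. The weights $b_{r,\mu}$ are predictable, and by (a) we may truncate them to $[-1,1]$. Azuma's inequality bounds the remainder of the terms $\mu\ne\nu$ by $Ck^3\delta\sqrt{h(\delta_0)}$. Also $[\sum_rP_{r,\nu}]\le4k\omega$, so the terms $\mu=\nu$ have remainder at most $8k^3\omega\delta$.

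*Repair terms.* By (a) and (T4), their remainder is at most $2k^2\delta\sum_rp_r^2$.

For large $C_1$ and $C_0$, the three remainders total at most $k\delta/2$. Thus
$$
F(x)\le Y_R-k\delta/2 . \tag{9}
$$

### 7. Configurations far from all patterns

On the cube, $\|\Psi(x)\|^2\le3k^2\omega^2/N$. Azuma's inequality, a union bound and (a) give
$$
\max_x|F(x)-F_0(x)|\le Ck\omega . \tag{10}
$$

Let $\Xi$ be the set of patterns, together with their negatives if $k$ is even. Let $\xi=\pm\xi^\nu$ be a point of $\Xi$ nearest to $x$, at distance $\delta N>\delta_0N$. Put
$$
m=1-2\delta,\qquad u=(m_+)^{k-2},\qquad\kappa=\phi(x)\cdot\phi(\xi),\qquad J=\phi(x)-\kappa\phi(\xi).
$$
Then $\|J\|^2=1-\kappa^2$ and
$$
F_0(x)=\kappa F_0(\xi)+\sum_{\mu\ne\nu}X_\mu,\qquad X_\mu=J\cdot\phi(\xi^\mu).
$$

By Eq. (4), $|\phi(x)\cdot\phi(y)-(x\cdot y/N)^k|\le3\omega$ on the cube. Distinct patterns have overlaps $o(1)$. Writing $m_\mu=x\cdot\xi^\mu/N$, we therefore have $|X_\mu-m_\mu^k|\le7\omega$.

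Take $\tau=\omega^{3/4}$. If $|X_\mu|>\tau$, then $m_\mu^2\ge\tau/2$. Any bounded number of patterns is nearly orthogonal, so their values $m_\mu^2$ sum to at most $1+o(1)$. Hence at most $3/\tau$ indices have $|X_\mu|>\tau$. Together with $\kappa F_0(\xi)$, these terms contribute at most $u+C\omega^{1/4}$.

For the other terms, condition on $\xi^\nu$ and use Eq. (6) with $\eta=h(\delta)+\omega$. A union bound over the configurations at distance $\delta N$ from $\xi$ gives
$$
F_0(x)\le u+\sqrt{2\alpha h(\delta)(1-m^{2k})}+C\omega^{1/4}. \tag{11}
$$

Suppose first that $\alpha h(\delta)\le1/150$. Equation (1) also gives $\alpha h(\delta)\le\alpha\delta\ln(e/\delta_0)\le k\delta/150$. Moreover,
$$
1-u\ge\tfrac13\min(k\delta,1),\qquad1-m^{2k}\le6(1-u).
$$
The square root in Eq. (11) is then at most $(1-u)/2$. Hence $F_0(x)\le1-k\delta_0/6+C\omega^{1/4}$.

Suppose instead that $\alpha h(\delta)>1/150$. Then $\alpha>1/150$ and $\delta>1/2000$, so $u\le e^{-k/3000}\le\omega$. Equations (1) and (11) give $F_0(x)\le1-\omega^{1/8}+C\omega^{1/4}$.

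In both cases, Eq. (10) yields
$$
F(x)\le1-\omega^{1/8}/2\le Y_R-\omega^{1/8}/2 . \tag{12}
$$

### 8. Proof of Theorem 1

Equation (6) with $\tau=\eta=1$, together with Eq. (10), gives $|F|\le9$ on the cube. Take $H=-NF/9$. Equations (3), (9) and (12) show that its ground states are exactly $\Xi$, with gap at least $k/18$. For even $k$, the substitution described in Sec. II B leaves exactly the original patterns, with gap at least $k/20$ for large $N$.

All steps are explicit except the expectations in Eq. (2). Replace each by an average of $N^{k+3}$ independent samples. By (c) and Chebyshev's inequality, all resulting entrywise errors are at most $1/N$ with high probability. They change the bounds in (d) by at most a constant factor, and the field estimate by $O(1/N)$ per round. The inequalities above absorb both changes. ∎

## Appendix B: Upper bound for all couplings

We construct a nonnegative weight on the non-patterns whose moments up to order $k$ are close to $1+\varepsilon$ times those of the patterns. This one weight excludes every Hamiltonian. We estimate it with Talagrand's truncated second-moment method [20], applied to the Hebbian model in Ref. [11]. The infimum defining $\alpha_k^+$ comes from those works.

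Here "negligible" means smaller than every power of $N$, and products of strings are taken coordinatewise.

### 1. The weight

Choose $\varepsilon>0$ such that $b=(1+\varepsilon)^2/\alpha<1/\alpha_k^+$. Let $D_*=(1+o(1))D$ count the nonempty sets of size at most $k$, and put
$$
\kappa(y)=\frac1{D_*}\sum_{1\le|S|\le k}y_S .
$$
Then $\|\kappa\|_2=D_*^{-1/2}$, and $\kappa(xy)=m^k+O(1/N)$ for $m=x\cdot y/N$.

Let $u$ be the function $(1+\varepsilon)(D_*/M)\,\kappa\,\mathbf 1\{|\kappa|\le N^{-2}\}$ minus its mean. Thus $|u|=O(1/N)$. Since $k\ge5$, (T1) shows that $u$ differs negligibly in $L^2$ from $(1+\varepsilon)D_*\kappa/M$. The covariance $\gamma=\mathbb E_\xi\,u(x\xi)u(y\xi)$ therefore satisfies
$$
M\gamma=(b+o(1))N\kappa(xy)+\text{negligible}. \tag{13}
$$
For a small constant $\eta>0$, define
$$
W(x)=\prod_\mu\big(1+u(x\xi^\mu)\big),\qquad W_1(x)=\sum_\mu u(x\xi^\mu),
$$
$$
\widetilde W(x)=W(x)\,\mathbf 1\{\ln W(x)\le(b/2+\eta)N,\ x\text{ is not a pattern}\}.
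$$

**Lemma 4.** *For sufficiently small $\eta$, the Fourier coefficients of $V=\widetilde W-1-W_1$ satisfy $\mathbb E\sum_{|S|\le k}\widehat V(S)^2\to0$.*

*Proof.* The expectation equals
$$
\mathbb E_{x,y}\big[(1+D_*\kappa(xy))\,\mathbb EV(x)V(y)\big], \tag{14}
$$
where $x,y$ are independent and uniform. We split according to their overlap $m$.

*Small overlaps.* Let $|m|\le N^{-1/4}$, so that $M\gamma=O(1)$. Tilt the law of the patterns either by $W(x)$ or by $W(x)W(y)$. The normalizing constants are $1$ and $(1+\gamma)^M=O(1)$.

Under either tilt the patterns remain independent, each with density at most $2$. Expanding the logarithm shows that $\ln W(x)$ has mean $bN/2+o(N)$ and variance $O(N)$. Its summands are $O(1/N)$. By Bernstein's inequality, the truncation has tilted probability $e^{-\Omega(N)}$, and so does the event that $x$ is a pattern. Thus
$$
\mathbb E\big[(W-\widetilde W)(x)\,(1+W(y))\big]=e^{-\Omega(N)} .
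$$
Since $W_1$ is polynomially bounded, we may replace $\widetilde W$ by $W$ at negligible cost. Up to negligible terms,
$$
\mathbb EV(x)V(y)=(1+\gamma)^M-1-M\gamma=O\big(N^2\kappa(xy)^2\big).
$$
By (T1), these pairs contribute to Eq. (14) at most
$$
O(N^2)\big(\mathbb E\kappa^2+D_*\mathbb E|\kappa|^3\big)=O(N^{2-k/2})=o(1).
$$

*Other overlaps.* For every pair,
$$
|\mathbb EV(x)V(y)|\le\mathbb E\widetilde W(x)\widetilde W(y)+N^{O(1)} .
$$
Overlap $m$ has probability at most $e^{-NI(m)}\le e^{-Nm^2/2}$. The polynomial term is therefore negligible when summed over $|m|>N^{-1/4}$.

Choose $m_0\in(0,1)$ with $bm_0^{k-2}<1/4$. For $N^{-1/4}<|m|\le m_0$, Eq. (13) gives $\mathbb EW(x)W(y)\le e^{Nm^2/4+O(1)}$. This range is also negligible.

For $|m|>m_0$, put $s=1/(1+|m|^k)$ and use $\widetilde W\le W^se^{(1-s)(b/2+\eta)N}$. Expanding each factor to second order gives
$$
\ln\mathbb E\big(W(x)W(y)\big)^s=bN\big(s(s-1)+s^2m^k\big)+o(N).
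$$
Hence
$$
\frac1N\ln\mathbb E\widetilde W(x)\widetilde W(y)\le\frac b{1+|m|^{-k}}+2\eta+o(1)\le b\alpha_k^+I(m)+2\eta+o(1).
$$
If $4\eta<(1-b\alpha_k^+)I(m_0)$, this range contributes an exponentially small amount. ∎

### 2. Proof of Theorem 2

By Lemma 4, with high probability $\sum_{|S|\le k}\widehat V(S)^2=o(1)$. Fix patterns for which this holds, and let $H$ be any nonconstant $k$-local Hamiltonian.

Shift and rescale $-H$ to a function $F$ with $\mathbb E_xF=0$ and $\mathbb E_xF^2=1$. Let $\bar F$ be its average over the patterns, and $F_b$ its maximum over the non-patterns. The Cauchy–Schwarz inequality gives, uniformly in $F$,
$$
\mathbb E_x\widetilde W=1+o(1),\qquad\mathbb E_x\widetilde WF=\mathbb E_xW_1F+o(1)=(1+\varepsilon)\bar F+o(1).
$$
The weight $\widetilde W$ is nonnegative and vanishes on the patterns, so
$$
(1+\varepsilon)\bar F\le(1+o(1))F_b+o(1). \tag{15}
$$

Finally, (T1) and Hölder's inequality give $\|F\|_1\ge\|F\|_4^{-2}\ge3^{-k}$, so $\mathbb E_xF_+\ge3^{-k}/2$. The patterns contribute at most $\sqrt{M2^{-N}}$ to this expectation. Hence $F_b\ge3^{-k}/2-o(1)$, and Eq. (15) forces $\bar F<F_b$ for large $N$. ∎
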